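\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\tH}{\widetilde H}
\newcommand{\ta}{\widetilde a}
\newcommand{\tL}{\widetilde\Lambda}
\newcommand{\tM}{\widetilde M}
\newcommand{\rde}{\rho_{\rm DE}}
\newcommand{\rrad}{\rho_{\rm rad}}

\begin{document}

\begin{center}
{\Large\bf Optimal Bounds on Dynamical Screening and Phantom-Like Effects in DGP-Inspired $F(R,\phi)$ Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how much phantom-like behavior the normal branch of a DGP-inspired $F(R,\phi)$ model can produce, for arbitrary $F$. The brane has no Einstein frame, but a nonlinear redefinition of the Hubble rate and of the scale factor can take its place. The redefined Hubble rate never increases when $F_R>0$, so a form of the null energy condition holds on the whole parameter space. A redefined cosmological constant never increases either, provided that the scalar sector has non-negative energy and the crossover scale is not too short. For dust the optimal threshold is $(\sqrt{33}-1)/8$ Hubble radii. It follows that the Lue--Starkman model is extremal: between two epochs at which $F_R$ takes its maximum value, no $F(R,\phi)$ gives a larger growth of the effective dark energy. We find the sharp leading correction when $F_R$ exceeds its end values, and a sharp upper bound on the luminosity distance. For the example of Nozari and Kiani we prove convergence to a screened de Sitter state, and we obtain phantom-like solutions for every exponent $0<n<1$.
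\end{abstract}

\section{Introduction}

The expansion of the universe is accelerating [1], and the DESI measurements suggest that the dark energy density was growing until a redshift of about one half [2]. In general relativity such growth needs matter that violates the null energy condition. The alternative is to change gravity, for instance as in the Dvali--Gabadadze--Porrati (DGP) braneworld [3]. Sahni and Shtanov [4] and Lue and Starkman [5] showed that on the normal branch of this model the bulk screens the brane cosmological constant. The screening weakens as the universe expands, and the effective dark energy grows. We call this model $\Lambda$DGP. Adding quintessence lets the equation of state cross $-1$ [6], and current data are fitted well by thawing fields [7] or by decaying vacuum energy [8] on this branch.

In all these models the induced Planck mass is constant. Bouhmadi-L\'opez and Wands [9] let it depend on a scalar field, and Bouhmadi-L\'opez [10] considered $f(R)$ induced gravity. Nozari and Kiani [11] extended the screening mechanism to a general $F(R,\phi)$. For one family of functions, evaluated on prescribed power laws $a(t)$ and $\phi(t)$, they found phantom-like behavior in certain ranges of an exponent. They also found that the null energy condition holds in part of the parameter space, and that the luminosity distance of one model lies closer to $\Lambda$CDM than that of $\Lambda$DGP does. Later studies added a Gauss--Bonnet term or analyzed the fixed points of particular models [12].

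In four dimensions there are also model-independent results. The null energy condition gives sharp bounds on distances, which $\Lambda$CDM saturates [13]. Scalar-tensor gravity can evade them [14], and in the Einstein frame the evasion becomes a variation of particle masses, as for coupled dark matter [15]. This route is closed on the brane, since a conformal transformation that removes the coupling complicates the bulk equations [9]. We know of no corresponding bound for the $F(R,\phi)$ brane.

Here we derive such bounds, for all $F(R,\phi)$ and for actual solutions of the field equations. We construct two monotone quantities. The first replaces the null energy condition and needs no restriction on the parameters. The second shows that $\Lambda$DGP is extremal, both for the growth of the effective dark energy and for distances. We show that its range of validity is optimal for dust, and we then apply it to the example of [11]. The monotone quantities include the models of [4--8] as the special case of constant $F_R$.

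\section{Cosmology on the Normal Branch}

\subsection{The Setup}

We consider the action of [11],
\begin{equation}
{\cal A}=\frac{m_4^3}{2}\int d^5x\sqrt{-g^{(5)}}\,{\cal R}
+\int d^4x\sqrt{-g}\Big[\frac{m_3^2}{2}F(R,\phi)-\frac12(\nabla\phi)^2-V(\phi)+m_4^3\overline K+L_m\Big],
\end{equation}
where $V$ includes the brane cosmological constant. We set $m_3=1$ and write $r=1/(2m_4^3)$ for the DGP crossover scale. The bulk is Minkowski space with $Z_2$ symmetry, and the brane is spatially flat and expanding, $H>0$. All solutions are taken to be smooth, with
\[
\psi\equiv\partial F/\partial R>0 .
\]
Ordinary matter consists of dust and radiation,
\[
\rho(a)=\rho_m+\rrad,\qquad N(a)\equiv\rho+p=\rho_m+\tfrac43\rrad,
\]
with $\rho_m\propto a^{-3}$ positive and $\rrad\propto a^{-4}$ non-negative. We allow any further conserved component with $\rho_e+p_e\ge0$. This covers extra scalar fields, and also decaying vacuum energy together with its products. We collect everything other than ordinary matter in
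\begin{equation}
\rho_x=\tfrac12\dot\phi^2+V+\tfrac12(R\psi-F)+\rho_e,\qquad
N_x=\dot\phi^2+\rho_e+p_e\ge0 .
\end{equation}

On the normal branch, the junction condition equates $3H/r$ to the total energy density of the brane, including the variation of the $F$ term [9,10]. This gives
\begin{equation}
3\psi H^2+3H\dot\psi+\frac{3H}{r}=\rho+\rho_x .
\label{fr}
\end{equation}
The scalar equation $\ddot\phi+3H\dot\phi+V'=\frac12F_\phi$ implies $\dot\rho_x=-3HN_x+\frac12R\dot\psi$. Differentiating (\ref{fr}) and using $R=6\dot H+12H^2$, we find
\begin{equation}
\ddot\psi-H\dot\psi+\Big(2\psi+\frac1{rH}\Big)\dot H=-N-N_x .
\label{ray}
\end{equation}
Sections 3.1--3.6 use only these two equations, so the form of $F$ does not enter the bounds.

\subsection{Lue--Starkman Screening}

We define the effective dark energy from the expansion rate as in [7,8], and we add the screening term back to it:
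\begin{equation}
\rde=3H^2-\rho,\qquad \Lambda_b=\rde+\frac{3H}{r}.
\label{rde}
\end{equation}
Phantom-like behavior means that $\rde$ grows. For $F=R$ we have $\Lambda_b=\rho_x$, which cannot increase. In $\Lambda$DGP it is a constant $\Lambda$, and $\rde=\Lambda-3H/r$ grows because $H$ falls. When $\psi$ varies, $\dot\Lambda_b$ contains $\ddot\psi$ and can have either sign.

We shall need the Ricci scalar of $\Lambda$DGP. With $M=1+1/(2rH)$, equation (\ref{ray}) gives $\dot H=-N/(2M)$. Using $\dot N=-4HN+H\rho_m$ and $\dot M=N/(4rH^2M)$, we obtain
\begin{equation}
R_L=12H^2-\frac{3N}{M},\qquad
\dot R_L=-\frac{3H\rho_m}{M}\Big(1-\frac{N^2}{4rM^2H^3\rho_m}\Big).
\label{RL}
\end{equation}

\section{Dynamical Screening in General $F(R,\phi)$ Gravity}

\subsection{The Setup}

We first absorb $\dot\psi$ into a new rate $h>0$, defined by
\begin{equation}
\dot\psi=2\psi(h-H)+\frac1r\ln\frac hH .
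\label{h}
\end{equation}
The right side increases from $-\infty$ to $+\infty$ with $h$, so $h$ exists and is unique. It equals $H$ exactly when $\dot\psi=0$. We also put
\begin{equation}
S=\frac{\psi}{h^2}+\frac1{3rh^3},\qquad M=\psi+\frac1{2rh},\qquad q=r\psi h .
\label{S}
\end{equation}
The number $q$ is the effective crossover scale $r\psi$ of [11] in units of $1/h$. For constant $\psi$, the quantity $S$ is proportional to the known entropy of the apparent horizon on a DGP brane [16].

Next we fix a constant $\psi_*>0$ and define $\tH$, $\ta$ and $\tL$ by
\begin{equation}
\frac{\psi_*}{\tH^2}+\frac1{3r\tH^3}=S,\qquad
\lambda=\frac{\tH}{h},\qquad \ta=\frac a\lambda,\qquad
\tL=3\psi_*\tH^2+\frac{3\tH}{r}-\rho(\ta).
\label{til}
\end{equation}
We write $\tM=\psi_*+1/(2r\tH)$. Thus $\tL$ is the cosmological constant of the $\Lambda$DGP model, with squared Planck mass $\psi_*$, that passes through $(\ta,\tH)$. As $r\to\infty$, $\ta$ and $\tH$ become the scale factor and Hubble rate of the Einstein frame.

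We now collect the algebraic facts that we need. Substituting (\ref{h}) into (\ref{fr}) and using $1+\ln y\le y$ gives
\begin{equation}
\rho+\rho_x=3\psi h^2-3\psi(h-H)^2+\frac{3H}{r}\Big(1+\ln\frac hH\Big)
\le3\psi h^2+\frac{3h}{r}.
\label{en}
\end{equation}
Let $\sigma=H/h$ and $\Gamma=(\sigma-1-\ln\sigma)/r\ge0$. Equation (\ref{h}) can be written as $\dot\psi=2M(h-H)+\Gamma$, so that
\begin{equation}
H+\frac{\dot\psi}{2M}=h+\frac{\Gamma}{2M}.
\label{gam}
\end{equation}
Since $\sigma\ln\sigma\ge\sigma-1$, we also have
\begin{equation}
3\dot\psi(h-H)=6\psi(h-H)^2+\frac{3h}{r}(\sigma-1)\ln\sigma
\ge6\psi(h-H)^2+3h\Gamma .
\label{dis}
\end{equation}

Finally, suppose that $\psi\le\psi_*$. At fixed $S$, consider the functions
\begin{equation}
\Psi(s)=Ss^2-\frac1{3rs},\qquad {\cal M}(s)=\Psi(s)+\frac1{2rs}.
\label{curve}
\end{equation}
They equal $\psi$ and $M$ at $s=h$, and $\psi_*$ and $\tM$ at $s=\tH$. Both $\Psi$ and $\Psi/s^2$ are increasing, whence
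\begin{equation}
1\le\lambda\le\sqrt{\psi_*/\psi}.
\label{lam}
\end{equation}
Direct differentiation gives $({\cal M}/s)'=\Psi/s^2>0$ for $s\ge h$, and $(s^2/{\cal M})'=1/(2r{\cal M}^2)$. Therefore ${\cal M}(s)\ge Ms/h$, and integration from $h$ to $\tH$ yields
\begin{equation}
0\le\Delta\equiv\frac{\tH^2}{\tM}-\frac{h^2}{M}\le\frac{h}{2rM^2}\Big(1-\frac1\lambda\Big).
\label{del}
\end{equation}

\subsection{The Null Energy Condition}

By (\ref{h}), $2\psi h+r^{-1}\ln h=\dot\psi+2\psi H+r^{-1}\ln H$. We differentiate this and use (\ref{ray}):
\[
2M\dot h=(3H-2h)\dot\psi-N-N_x .
\]
On the other hand, (\ref{S}) and (\ref{til}) give
\begin{equation}
\dot S=\frac{\dot\psi}{h^2}-\frac{2M\dot h}{h^3}=-\frac{2\tM}{\tH^3}\,\dot{\tH}.
\label{Sd}
\end{equation}
Eliminating $\dot h$, we arrive at
\begin{equation}
h^3\dot S=N+Y,\qquad Y\equiv N_x+3\dot\psi(h-H)\ge0 .
\label{second}
\end{equation}

\medskip\noindent{\bf Result 1.} {\it For every $F(R,\phi)$, every potential and every expanding solution with $\psi>0$, the quantity $S$ increases and $\tH$ decreases.}

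\medskip
For constant $\psi$ this is the statement $\dot H\le0$, which is the geometric form of the null energy condition. For general $F$ the rate $H$ may increase, and a condition of this type was found in [11] only for some parameters. In terms of $\tH$ it holds for all of them.

This excludes a Big Rip whenever $\psi\le\psi_*$ and $\rho_x\ge0$. To see it, let $c=\frac45\ln5>1$. If $H>5h$, the equality in (\ref{dis}) gives $Y\ge3cH/r$. Hence $H\le5h+rY/(3c)$ at all times. Moreover $h\le\tH\le\tH_1$ for $t\ge t_1$, and $Y\le\tH^3\dot S=-2\tM\dot{\tH}$. Integrating,
\[
\ln\frac{a}{a_1}\le5\tH_1(t-t_1)+\frac1{3c}\Big(2r\psi_*\tH_1+\ln\frac{\tH_1}{\tH}\Big).
\]
By (\ref{en}), $\rho_m\le3\tH(\psi_*\tH_1+1/r)$, so $\ln(1/\tH)\le3\ln a+{\rm const}$. Since $c>1$, the scale factor grows at most exponentially. The super-accelerating power laws of [10] do not conflict with this, because on the normal branch they have $r\psi H=-1/3$, so $\psi<0$.

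\subsection{The Phantom-Like Behavior}

From now on we take $\psi_*$ to be an upper bound for $\psi$ on the interval considered. Equations (\ref{Sd}) and (\ref{gam}) give
\begin{equation}
\frac{\dot{\ta}}{\ta}=H+\frac{\dot h}{h}-\frac{\dot{\tH}}{\tH}
=h+\frac{\Gamma}{2M}+\frac12\Delta\dot S\ \ge\ h .
\label{ad}
\end{equation}
Since $d\rho/da=-3N/a$, the derivative of $\tL$ is $-3\tH^4\dot S+3N(\ta)\dot{\ta}/\ta$. We write $N(\ta)=\lambda^4N(1-\theta)$, where $N=N(a)$ and
\[
\theta=\frac{\rho_m}{N}\Big(1-\frac1\lambda\Big),\qquad 0\le\theta<1 .
\]
Using (\ref{second}) and (\ref{ad}) we obtain the identity
\begin{equation}
\frac{\dot{\tL}}{3\lambda^4h}=-(N+Y)+N(1-\theta)\Big[1+\frac{\Gamma}{2Mh}+\frac{\Delta\,(N+Y)}{2h^4}\Big].
\label{id}
\end{equation}
The terms with $\Gamma$ and $\Delta$ are absent in four dimensions, and both are non-negative. We control them under the conditions
\begin{equation}
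N\le6Mh^2,\qquad \kappa\equiv\frac{N^2}{4rM^2h^3\rho_m}\le1 .
\label{C}
\end{equation}
In $\Lambda$DGP these say that $\dot H\ge-3H^2$ and, by (\ref{RL}), that $\dot R_L\le0$.

By (\ref{del}), $N\Delta/(2h^4)\le\kappa\theta$. By the first condition in (\ref{C}), $N\Gamma/(2Mh)\le3h\Gamma$. The right side of (\ref{id}) is therefore at most
\[
-(1-\kappa\theta)(N+Y)+(1-\theta)(N+3h\Gamma)
\ \le\ -(1-\kappa)\theta N-(1-\theta)(Y-3h\Gamma),
\]
where we used $1-\kappa\theta\ge1-\theta$ and $Y\ge0$. With (\ref{dis}) this gives our main inequality,
\begin{equation}
\dot{\tL}\le-3\lambda^4h\Big\{(1-\kappa)\theta N+(1-\theta)\big[N_x+6\psi(h-H)^2\big]\Big\}.
\label{main}
\end{equation}

Conditions (\ref{C}) follow from a lower bound on the crossover scale. Suppose that $\rho_x\ge0$. Then (\ref{en}) gives $\rho\le3h(q+1)/r$, while
\[
6Mh^2=\frac{3h}{r}(2q+1),\qquad 4rM^2h^3=\frac hr(2q+1)^2 .
\]
As $N\le4\rho/3$, the first condition holds for $q\ge1/2$. For the second we have
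\[
\kappa\le\frac{N^2}{\rho\rho_m}\,\frac{3(q+1)}{(2q+1)^2},\qquad
\frac{N^2}{\rho\rho_m}\le1+\frac{16\rrad}{9\rho_m},\qquad
\frac{3(q+1)}{(2q+1)^2}<\frac3{4q}.
\]
For dust the first of these gives $\kappa\le1$ when $4q^2+q-2\ge0$. So (\ref{C}) holds if $\rho_x\ge0$ and
\begin{equation}
q\ge q_*=\frac{\sqrt{33}-1}{8}\simeq0.593\quad\text{(dust)},\qquad
q\ge\frac34+\frac{4\rrad}{3\rho_m}\quad\text{(in general)}.
\label{Q}
\end{equation}

\medskip\noindent{\bf Result 2.} {\it Let $0<\psi\le\psi_*$, and let (\ref{C}) hold, as it does under $\rho_x\ge0$ and (\ref{Q}). Then $\tL$ is non-increasing, for every $F(R,\phi)$. If $\kappa<1$ on an interval, $\tL$ is constant there only for $\Lambda$DGP with $\psi=\psi_*$.}

\medskip
The last statement follows because (\ref{main}) then forces $\theta=0$, $N_x=0$ and $h=H$.

The hypothesis is weak in practice. By (\ref{en}), $q(q+1)\ge r^2\psi\rho_m/3$. Today $\rrad/\rho_m<10^{-3}$. In the past $\rho_m$ grows as $(1+z)^3$, while the value of $q(q+1)$ required by (\ref{Q}) grows at most as $(1+z)^2$. Thus (\ref{Q}) holds at all $z\ge0$ if $r^2\psi\rho_{m0}\ge4$ throughout. With $\Omega_\ell=1/(4r^2H_0^2)$ this reads $\psi\,\Omega_m\ge16\,\Omega_\ell/3$. For $\Omega_m\simeq0.31$ and $\Omega_\ell\simeq0.01$, as in [7,8], it is enough that $\psi\ge0.18$.

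Now take $\psi_*=1$. At any instant with $\psi=1$ and $\dot\psi=0$ we have $\tH=H$, $\ta=a$ and $\tL=\Lambda_b$. For two such instants $t_1<t_2$, Result 2 becomes
\begin{equation}
\rde(t_2)-\rde(t_1)\le\frac{3(H_1-H_2)}{r}.
\label{LS}
\end{equation}
Since $3H^2+3H/r$ increases with $H$, it follows that $\rde(t_2)$ is at most its value, at the same scale factor, in the $\Lambda$DGP model that starts from $(a_1,H_1)$. Whatever $\psi$ does below its end value, and however fast it oscillates, it adds nothing to the Lue--Starkman effect.

Conversely, any end values with $0<\Lambda_b(t_2)\le\Lambda_b(t_1)$ are reached with $F=R$. If they are equal, this is $\Lambda$DGP. Otherwise we join them by a strictly decreasing $\rho_x(a)$ and set $\dot\phi^2=-\frac13a\,d\rho_x/da$.

\subsection{Optimality of the Bound}

We now show that the threshold $q_*$ cannot be lowered, and we find what is gained when $\psi$ exceeds its end values. Take a $\Lambda$DGP solution with $\Lambda>0$ on $[t_1,t_2]$, and a smooth function $u(t)$ with compact support in $(t_1,t_2)$. For small $\epsilon>0$ set
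\[
\phi=\epsilon t,\qquad F=\big[1-\epsilon u(\phi/\epsilon)\big]R .
\]
With $N_x=\epsilon^2$, equation (\ref{ray}) is an ordinary differential system for $(a,H)$. We solve it with the unperturbed data at $t_1$, and the solution depends smoothly on $\epsilon$. We then define $V(\phi)$ by (\ref{fr}). The scalar equation follows from (\ref{fr}) and (\ref{ray}) because $\dot\phi\ne0$. So this is an exact solution of a model of the form (1), with $\rho_x=\Lambda+O(\epsilon)>0$.

For this solution (\ref{ray}) gives
\[
\dot\Lambda_b=3H\Big[\Big(2+\frac1{rH}\Big)\dot H+N\Big]
=3\epsilon H\big(\ddot u-H\dot u+2\dot Hu\big)-3\epsilon^2H .
\]
Integrating by parts and using $\dot R=6\ddot H+24H\dot H$, we find
\begin{equation}
\Lambda_b(t_2)-\Lambda_b(t_1)=\frac\epsilon2\int_{t_1}^{t_2}u\,\dot R_L\,dt+O(\epsilon^2).
\label{var}
\end{equation}
If $\kappa>1$ at some time on the $\Lambda$DGP solution, then $\dot R_L>0$ there. A function $u\ge0$ supported near that time then violates (\ref{LS}), although $\psi\le1$. For dust, $\Lambda$DGP has
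\[
\kappa=\frac{\rho}{\rho+\Lambda}\,\frac{3(q+1)}{(2q+1)^2}.
\]
This exceeds one at any given $q<q_*$ when $\Lambda$ is small. Taking the interval short, we obtain counterexamples with $q$ as close to $q_*$ as we wish.

Suppose next that $\psi=1$ and $\dot\psi=0$ at both ends, while $\psi\le1+\epsilon$ in between. We apply Result 2 with $\psi_*=1+\epsilon$. Since $\Psi'=2{\cal M}/s$, at each end we have $\lambda=1+\epsilon/(2M)+O(\epsilon^2)$. Therefore
\[
\tL=\Lambda_b+\epsilon\Big(6H^2-\frac{3N}{2M}\Big)+O(\epsilon^2)=\Lambda_b+\frac\epsilon2R_L+O(\epsilon^2),
\]
where $R_L$ is the function of $(a,H)$ given in (\ref{RL}). It follows that
\begin{equation}
\rde(t_2)-\rde(t_1)\le\frac{3(H_1-H_2)}{r}+\frac\epsilon2\big(R_{L,1}-R_{L,2}\big)+O(\epsilon^2).
\label{budget}
\end{equation}
The remainder depends only on the end data. Choosing $-1\le u\le0$ in (\ref{var}), with $u=-1$ on all but an arbitrarily short part of the interval, approaches the coefficient of $\epsilon$.

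\medskip\noindent{\bf Result 3.} {\it The condition $\kappa\le1$ is necessary for a $\Lambda$DGP solution to be extremal, and for dust the threshold $q_*$ is optimal. Under (\ref{C}), an excursion of $\psi$ by at most $\epsilon$ above its end values allows the growth (\ref{budget}), and the coefficient of $\epsilon$ there is optimal.}

\subsection{The Expansion History}

We set $a_0=1$ and assume the hypotheses of Result 2 between the source and the observer. Let $H_L(x)$ be the positive root of
\[
3\psi_*H_L^2+\frac{3H_L}{r}=\rho(x)+\tL_0,\qquad 0<x\le\ta_0 .
\]
This is the $\Lambda$DGP model through the present values $(\ta_0,\tH_0)$. In the past $\tL\ge\tL_0$, and so $\tH\ge H_L(\ta)$. From (\ref{ad}) and $ah=\ta\tH$ we get
\[
\frac{dt}{a}\le\frac{d\ta}{\ta\,ah}=\frac{d\ta}{\ta^2\tH}\le\frac{d\ta}{\ta^2H_L(\ta)} .
\]
By (\ref{lam}), $\ta\ge a\sqrt{\psi/\psi_*}$ at the source. Integration gives the following bound.

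\medskip\noindent{\bf Result 4.} {\it For every $F(R,\phi)$ the luminosity distance satisfies}
\begin{equation}
d_L(z)\le(1+z)\int_{x_z}^{\ta_0}\frac{dx}{x^2H_L(x)},\qquad x_z=\frac{\sqrt{\psi(z)/\psi_*}}{1+z}.
\end{equation}
{\it If $\psi_0=\psi_*$ and $\dot\psi_0=0$, the comparison model has the same $H_0$, $r$ and matter densities, and}
\begin{equation}
d_L(z)\le\sqrt{\frac{\psi(z)}{\psi_*}}\;d_L^{\Lambda{\rm DGP}}(\tilde z),\qquad
1+\tilde z=(1+z)\sqrt{\frac{\psi_*}{\psi(z)}} .
\label{dL}
\end{equation}
{\it When $\kappa<1$, equality holds only for $\Lambda$DGP.}

\medskip
Thus an $F(R,\phi)$ model can lie on the phantom side of $\Lambda$DGP only by a rescaling of the redshift, which depends on $\psi$ at the source alone. This is a general form of the comparison made in [11] for one example, and it extends the distance bound of [13] to the brane.

The rescaling cannot be omitted. If $\ddot\psi_0<-N_x$ today, (\ref{ray}) gives $H<H_L$ at small $z$, so that $d_L(z)>d_L^{\Lambda{\rm DGP}}(z)$ there.

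\subsection{A Nearly Constant Planck Mass}

Inequality (\ref{LS}) requires $\dot\psi=0$ at the two ends. We can drop this requirement when the range of $\psi$ is small. Assume that $\rho_x\ge0$, that (\ref{C}) holds with $\psi_*=1$, and that
\[
1-\epsilon\le\psi\le1,\qquad R\ge0,\qquad rH\ge q_0>0 .
\]
We require this on an interval of $\ln a$ that extends by $\sqrt\epsilon$ beyond both ends. Put $\mu=1+1/(2q_0)$, and in this subsection let a prime denote $d/d\ln a$. Equation (\ref{ray}) gives
\[
\psi''-\psi'\le-\frac{\dot H}{H^2}\Big(\psi'+2\psi+\frac1{rH}\Big).
\]
The bracket is positive by (\ref{fr}), and $-\dot H\le2H^2$ since $R\ge0$. Hence $\psi''\le3\psi'+4\mu$.

We now use Landau's interpolation argument. If $\psi'=P$ at some point, then at a displacement $y>0$ in $\ln a$ we have
\[
\psi'\le Pe^{3y}+\frac{4\mu}{3}\big(e^{3y}-1\big),
\]
and the reverse inequality holds for $y<0$. We integrate over $(0,\delta)$ and over $(-\delta,0)$, using that $\psi$ changes by at most $\epsilon$. This gives $|P|\le\epsilon/\delta+2\mu\delta+O(\epsilon+\delta^2)$. The choice $\delta=\sqrt{\epsilon/2\mu}$ yields $|\psi'|\le\sqrt{8\mu\epsilon}+O(\epsilon)$.

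Expanding (\ref{h}) and (\ref{til}) about $\psi=1$ and $\psi'=0$, we find $\tL=\Lambda_b+3H^2\psi'+O(\epsilon)H^2$. The constants depend only on $q_0$, because $\rho/H^2$ is bounded by (\ref{fr}). Result 2 then gives, for any $t_1<t_2$,
\begin{equation}
\rde(t_2)-\rde(t_1)\le\frac{3(H_1-H_2)}{r}+3\big(H_1^2+H_2^2\big)\Big[\sqrt{8\mu\epsilon}+O(\epsilon)\Big].
\label{point}
\end{equation}

As an illustration, take the central values $w_0=-0.806$, $w_a=-0.72$ and $\Omega_m=0.313$ of the $w_0w_a$ fit in [8]. From $z=1.5$ to $z=0.5$ they give
\[
\frac{\rde(t_2)-\rde(t_1)}{3H_0^2}=0.153,\qquad H_1-H_2=1.00\,H_0,\qquad H_1^2+H_2^2=7.28\,H_0^2 .
\]
To leading order, this history needs $1/(rH_0)+7.28\sqrt{8\mu\epsilon}\ge0.153$. For $\epsilon=10^{-6}$ this means $\Omega_\ell\gtrsim0.004$, whatever the form of $F$. This number refers to the central values only and is not a confidence limit.

\subsection{A Warped Bulk}

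The monotonicity of $\tH$ and $\tL$, and with it Result 4, extends to an anti-de Sitter bulk of radius $L$ without dark radiation. We measure $V$ from the Randall--Sundrum tension. Then $3H/r$ in (\ref{fr}) and $1/(rH)$ in (\ref{ray}) are replaced by [9,10]
\[
B(H)=3\int_0^Hs\,b(s)\,ds\qquad\text{and}\qquad b(H)=\frac1{r\sqrt{H^2+L^{-2}}} .
\]
Accordingly we define
\[
\dot\psi=2\psi(h-H)+\int_H^hb\,ds,\qquad S=\frac\psi{h^2}+\int_h^\infty\frac{b}{s^3}\,ds,
\]
\[
M=\psi+\frac{b(h)}2,\qquad \Gamma=\int_H^h\big[b(s)-b(h)\big]ds,
\]
and we make the same replacements in (\ref{til}) and (\ref{curve}). The identities (\ref{gam}), (\ref{second}), (\ref{ad}) and (\ref{id}) keep their form.

The inequalities follow from $0\le-sb'\le b\le1/(rs)$. Since $b$ decreases, $\Gamma\ge0$. Since $sb$ increases, $H\int_H^hb\,ds\le h\,b(h)(h-H)$, which is equivalent to the inequality in (\ref{dis}). The bounds (\ref{lam}) and (\ref{del}) follow from
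\[
\Big(\frac\Psi{s^2}\Big)'=\frac b{s^3}>0,\qquad
\Big(\frac{\cal M}s\Big)'=\frac{{\cal M}+sb'/2}{s^2}>0,\qquad
0\le\Big(\frac{s^2}{\cal M}\Big)'=-\frac{s^2b'}{2{\cal M}^2}\le\frac1{2r{\cal M}^2}.
\]
Thus (\ref{main}) holds under (\ref{C}).

At fixed $h$ and $\psi$, the left side of the Friedmann equation has $H$-derivative $3\dot\psi$, so it is largest at $H=h$. For $\rho_x\ge0$ this gives $\rho\le3\psi h^2+B(h)\le3h^2[\psi+b(h)]$. Together with $b(h)\le\psi/q$ and $(2\psi+b)^2\ge4\psi(\psi+b)$, this shows that the second condition in (\ref{Q}) still implies (\ref{C}).

\section{A Specific Example}

\subsection{The Setup}

We return to the flat bulk and take the family of [11], absorbing its overall constant into $m_3$:
\begin{equation}
F=Af(R),\qquad A=1-\xi\phi^2,\qquad f=R-(1-n)\zeta^2(R/\zeta^2)^n .
\end{equation}
We assume $\xi>0$, $0<n<1$ and $R>0$. The potential is $V=\Lambda+U(\phi)$, with $\Lambda>0$, $U(0)=0$ and $\phi U'\ge0$, and the only matter is dust. Here $f'<1$ and $f''>0$. For $A>0$ we may therefore take $\psi_*=1$, and
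\begin{equation}
\rho_x=\tfrac12\dot\phi^2+\Lambda+U+\tfrac12A(1-n)^2\zeta^2(R/\zeta^2)^n\ge\Lambda .
\label{rx}
\end{equation}
Since $f''>0$, equation (\ref{fr}), the scalar equation, $\dot H=R/6-2H^2$ and $\dot\rho=-3H\rho$ form a smooth autonomous system for $(H,R,\phi,\dot\phi,\rho)$. We consider initial data at any epoch $t_1$ with
\begin{equation}
H>0,\qquad A>0,\qquad q>1,\qquad \tL_1<r^2\Lambda^2/6 .
\label{data}
\end{equation}

\subsection{The Late-Time Screening}

As long as $q>1$, we have $rs\Psi(s)>1$ for $s\ge h$. Then
\[
\Big(\frac{3\Psi}{s}+\frac3{rs^2}\Big)'=\frac{3(rs\Psi-1)}{rs^3}>0,\qquad
\Big(\frac\Psi{s^3}\Big)'=-\frac{rs\Psi-1}{rs^5}<0 .
\]
The first inequality and (\ref{en}) give $3\tH^2+3\tH/r\ge\lambda^3(\rho+\rho_x)$. Since $\rho(\ta)=\lambda^3\rho$, this means $\tL\ge\lambda^3\rho_x$. The second inequality gives $\psi\ge\lambda^{-3}$. By Result 2, (\ref{en}) and (\ref{rx}) we conclude that
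\[
\rho_x\le\tL_1,\qquad \psi\ge\frac{\Lambda}{\tL_1},\qquad
q(q+1)\ge\frac{r^2\psi\Lambda}{3}\ge\frac{r^2\Lambda^2}{3\tL_1}>2 .
\]
So $q$ stays above one by a fixed margin, and these bounds persist.

Both $A$ and $f'$ lie between $\psi$ and $1$. Hence $\phi$ stays away from $\pm1/\sqrt\xi$, and $R$ stays away from zero. By (\ref{rx}), $R$ and $\dot\phi$ are bounded above in absolute value. The equation $\dot H=R/6-2H^2$ then confines $H$ to a compact interval of positive numbers. The orbit therefore remains in a compact set and exists for all future time.

We apply LaSalle's invariance principle [17] to $S$. By (\ref{second}), the limit set of the orbit has $\rho=\dot\phi=\dot\psi=0$. There $H=h$ is constant and $R=12H^2$. Equation (\ref{fr}) becomes $\frac12Af=3\psi H^2-3H/r+V$, which is positive because $q>1$. The scalar equation $U'+\xi\phi f=0$ then forces $\phi=0$, and (\ref{fr}) reduces to
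\begin{equation}
3H_\infty^2=\Lambda+\frac{(1-n)(2-n)}{4}\,\zeta^2\Big(\frac{12H_\infty^2}{\zeta^2}\Big)^n-\frac{3H_\infty}{r}.
\label{dS}
\end{equation}
The positive roots of this analytic equation are isolated. Since the limit set is connected, it is a single point.

\medskip\noindent{\bf Result 5.} {\it Every solution with initial data (\ref{data}) is future complete, keeps $F_R$ bounded away from zero, and converges to a de Sitter state with $\phi=0$ and screened dark energy given by (\ref{dS}).}

\subsection{The Phantom-Like Behavior}

Let $r^2\Lambda>6$; the fits of [7,8] correspond to values about ten times larger. Take any point $(\rho_1,H_1)$ with $\rho_1>0$ on the $\Lambda$DGP trajectory. There $rH_1>1$, and so $R_L>0$. We use these values as initial data, together with $R=R_L$ and $\phi=\dot\phi=0$. As $\zeta\to0$ we have $\psi\to1$, $\dot\psi\to0$ and $\tL_1\to\Lambda$, so (\ref{data}) holds for small $\zeta$.

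Initially $-\rho/2<\dot H<0$. Thus $\dot\rho_{\rm DE}=3H(2\dot H+\rho)>0$, while there is no super-acceleration. By (\ref{dS}), $H_\infty$ exceeds the final Hubble rate $H_{\rm dS}$ of $\Lambda$DGP, and hence
\[
\rde(\infty)=3H_\infty^2>\Lambda-\frac{3H_{\rm dS}}{r}>\Lambda-\frac{3H_1}{r}=\rde(t_1).
\]
All these inequalities are strict, so they hold for nearby data too.

For every $0<n<1$ and small $\zeta$ there is therefore an open set of complete solutions whose effective dark energy starts out growing, with $\dot H<0$, and ends above its initial value. This includes the range $0<n<0.73$, where no phantom-like behavior was found in [11]. That range came from prescribed power laws and from a density that leaves out the curvature terms. With the definition (\ref{rde}) it is not excluded by the field equations.

\section{Summary}

We have bounded the phantom-like effect on the normal branch for an arbitrary function $F(R,\phi)$. The variables (\ref{til}) play the role of the missing Einstein frame. The rate $\tH$ decreases on every expanding solution with $F_R>0$. The quantity $\tL$ is non-increasing when the scalar sector has non-negative energy and the crossover scale exceeds the threshold (\ref{Q}), which is optimal for dust.

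As a result, $\Lambda$DGP gives the largest growth of the effective dark energy between epochs of maximal $F_R$. It also gives the largest luminosity distance, up to the rescaling in (\ref{dL}). An excursion of $F_R$ by $\epsilon$ above its end values adds at most $\epsilon(R_{L,1}-R_{L,2})/2$ to leading order, and this coefficient is sharp. For the example of [11] we found an explicit basin of attraction of screened de Sitter space, and phantom-like solutions for every $0<n<1$.

These statements concern spatially flat, homogeneous branes without dark radiation. We have not studied perturbations or fitted data. The bounds do not assume stability, so they apply in particular to the stable models that meet their hypotheses.

\end{document}
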